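\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}

\begin{document}

\title[Heat equation with drift in $L_{d+1}$]
{An elementary approach to the heat equation with drift in $L_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Krylov's theorem on the unique solvability
of the heat equation with drift in $L_{d+1}$ in the class
$\partial_{t}u,D^{2}u\in L_{p}$, $Du\in L_{q}$.
The drift is handled by the inequalities of H\"older and Minkowski
and Fubini's theorem, with the help of one explicit weight.
No maximal functions, sharp functions, or covering arguments are
needed for this. The same estimate gives the second solvability theorem
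of Krylov's paper in a wider range of exponents.
\end{abstract}

\maketitle

\section{Introduction and first main result}

Fix $d\geq2$ and write points of $\bR^{d+1}$ as $z=(t,x)$, where
$t\in\bR$ and $x\in\bR^{d}$. For $R>0$ put
$$
B_{R}=\{x:|x|<R\},\quad C_{R}=[0,R^{2})\times B_{R},\quad
C_{R}(z)=z+C_{R},
$$
and let $\bR^{d}_{1}=(0,1)\times\bR^{d}$. The gradient and the Hessian
in $x$ are denoted by $D$ and $D^{2}$, and $q'=q/(q-1)$.

Throughout the paper $b:\bR^{d+1}\to\bR^{d}$ is a Borel function
satisfying
\begin{equation}\label{morrey}
\int_{C_{R}(z)}|b|^{d+1}\,dxdt\leq\bar b_{R}^{d+1}R,
\qquad R>0,\ z\in\bR^{d+1},
\end{equation}
with $\bar b_{R}$ nondecreasing in $R$ and
$\bar b_{\infty}:=\sup_{R}\bar b_{R}<\infty$. Our subject is the equation
\begin{equation}\label{eq}
Lu:=\partial_{t}u+\Delta u+b\cdot Du=f.
\end{equation}

The following result is Theorem 1.1 of Krylov \cite{Kr21}. It is
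stated there for $f\in L_{q}$ supported in $C_{1}$. Such $f$ also
belong to $L_{p}$, and this is all that we need.

\begin{theorem}\label{main}
Let $b\in L_{d+1}(\bR^{d}_{1})$, $p\in(1,d+1)$, and
$$
q=q_{p}:=\frac{p(d+1)}{d+1-p}.
$$
There is $\hat b=\hat b(d,p)>0$ with the following property. If
$\bar b_{\infty}\leq\hat b$, then for every
$f\in L_{p}(\bR^{d}_{1})\cap L_{q}(\bR^{d}_{1})$ exactly one function
$u$ satisfies \eqref{eq} in $\bR^{d}_{1}$ together with
\begin{equation}\label{class}
\partial_{t}u,\Delta u\in L_{p}(\bR^{d}_{1}),\quad
Du\in L_{q}(\bR^{d}_{1}),\quad u(1,\cdot)=0.
\end{equation}
For this function, with $N_{1}=N_{1}(d,p)$,
\begin{gather}
\|Du\|_{L_{q}(\bR^{d}_{1})}\leq N_{1}\|f\|_{L_{q}(\bR^{d}_{1})},
\label{est1}\\
\|\partial_{t}u,D^{2}u\|_{L_{p}(\bR^{d}_{1})}\leq
N_{1}\|b\|_{L_{d+1}(\bR^{d}_{1})}\|f\|_{L_{q}(\bR^{d}_{1})}
+N_{1}\|f\|_{L_{p}(\bR^{d}_{1})}.\label{est2}
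\end{gather}
\end{theorem}

We find $Du$ as the fixed point of a contraction in $L_{q}$. The whole
difficulty lies in the estimate that makes the map a contraction.
This is Lemma \ref{key}, which we prove from scratch. The only result
quoted from PDE theory is the $L_{p}$-solvability of the heat equation
without drift, whose main estimate is the case $b=0$ of \eqref{est2}.

\begin{remark}
1. The proof in \cite{Kr21} estimates the mean oscillation of $Du$ by
comparison with caloric functions, applies the Fefferman--Stein and
Hardy--Littlewood theorems, and then approximates $b$ and $f$.
It is reported there that H.~Dong obtained the existence part from the
theory of parabolic Morrey spaces.

2. The inequality in Lemma \ref{key} is known. It is dual to the
parabolic version of an inequality of Fefferman and Phong \cite{Fe83}
and Adams \cite{Ad86}; see Corollary 3.4 of \cite{Kr26a}. Its use for
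absorbing the drift is known as well. Kinzebulatov \cite{Ki25} sums a
Neumann series by means of inequalities of this type. The work closest
to ours is Krylov's paper \cite{Kr26b}, where, in the proof of
Theorem 3.1, $Du$ is estimated in mixed norms from the same integral
equation as below.

3. Our contribution is the proof of that inequality. In Theorem 4.1 of
\cite{Kr22} it is obtained, after Chiarenza and Frasca \cite{CF90}, from
maximal function estimates and Muckenhoupt's $A_{1}$ weights. The
shorter route taken in \cite{Kr24} and in Theorem 2.2 of \cite{Kr26b}
rests on three results: a pointwise bound for the sharp function of a
potential, the Fefferman--Stein theorem, and the Hardy--Littlewood
theorem. We replace all three by H\"older's inequality with an explicit
weight. We have not found this argument in the literature. Its
antecedents are indicated in Remark \ref{sources}.
\end{remark}

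In Section \ref{local} we treat the case in which $\bar b_{R}$ is small
only for small $R$.

\section{An auxiliary result and the proof of Theorem \ref{main}}

For Borel $h\geq0$ on $\bR^{d+1}$, $r>0$, and $R\in(0,\infty]$ define
$$
A_{r}h(z)=\frac{1}{|C_{r}|}\int_{C_{r}}h(z+\zeta)\,d\zeta,\qquad
J_{R}h=\int_{0}^{R}A_{r}h\,dr.
$$
By Fubini's theorem the operators $A_{r}$ commute and, for $h,k\geq0$,
\begin{equation}\label{fubini}
\int_{\bR^{d+1}}kA_{r}h\,dz
=\int_{\bR^{d+1}}h(t,x)A_{r}k(t-r^{2},x)\,dz
\leq\big(\sup A_{r}k\big)\int_{\bR^{d+1}}h\,dz.
\end{equation}
If no domain is indicated, $L_{q}$ means $L_{q}(\bR^{d+1})$.

\begin{lemma}\label{key}
Let $q\in(1,\infty)$, $s\in(q',\infty)$, $R\in(0,\infty]$, and
$\beta\geq0$. Let $V,g:\bR^{d+1}\to[0,\infty)$ be Borel, and suppose that
$A_{r}(V^{s})\leq(\beta/r)^{s}$ on $\bR^{d+1}$ for all $r\in(0,R)$. Then
$$
\|J_{R}(Vg)\|_{L_{q}}\leq N(q,s)\beta\|g\|_{L_{q}}.
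$$
\end{lemma}

\begin{proof}
By homogeneity we may take $\beta=1$. For $\tau\geq0$ set
$$
\psi(\tau)=\tau+\tau^{s},\qquad
\phi(\tau)=\tau(1+\tau^{s-1})^{1-q}.
$$
Then $\tau=\psi(\tau)^{1/q'}\phi(\tau)^{1/q}$. Also
$c:=\int_{0}^{\infty}\phi(\tau)\,d\tau/\tau$ is finite, because $s>q'$
means that $(s-1)(q-1)>1$. For $r\in(0,R)$ introduce the following
functions of $z$:
$$
a_{r}=A_{r}\big(\psi(rV)\big),\qquad
w_{r}=1+\int_{0}^{r}a_{\sigma}\,\frac{d\sigma}{\sigma}.
$$

We need two properties of the weight $w_{r}$. By the assumption and
H\"older's inequality $A_{r}V\leq1/r$, so that
$$
A_{r}\big(\psi(\sigma V)\big)\leq\psi(\sigma/r)\leq2\sigma/r,
\qquad 0<\sigma\leq r<R.
$$
In particular, $a_{\sigma}\leq2$. Since the averages commute, we also get
$A_{r}a_{\sigma}\leq2\sigma/r$. Hence
$A_{r}(a_{\sigma}^{q})\leq2^{q}\sigma/r$, and by Minkowski's inequality
\begin{equation}\label{w1}
\big(A_{r}(w_{r}^{q})\big)^{1/q}\leq
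1+\int_{0}^{r}2\Big(\frac{\sigma}{r}\Big)^{1/q}\,\frac{d\sigma}{\sigma}
=1+2q.
\end{equation}
As $w_{r}$ is nondecreasing in $r$, it follows that, for almost every $z$,
it is finite for all $r<R$. At such $z$ we have $dw_{r}=a_{r}\,dr/r$, whence
\begin{equation}\label{w2}
\int_{0}^{R}\frac{a_{r}}{w_{r}^{q'}}\,\frac{dr}{r}
\leq\int_{1}^{\infty}\frac{dw}{w^{q'}}=q-1.
\end{equation}

Now put $G_{r}=\phi(rV)g^{q}$, so that
$rVg=\psi(rV)^{1/q'}G_{r}^{1/q}$. H\"older's inequality, applied first
to $A_{r}$ and then to $dr/r$, shows that almost everywhere
$$
J_{R}(Vg)\leq\int_{0}^{R}a_{r}^{1/q'}(A_{r}G_{r})^{1/q}\,\frac{dr}{r}
\leq\Big(\int_{0}^{R}\frac{a_{r}}{w_{r}^{q'}}\,\frac{dr}{r}\Big)^{1/q'}
\Big(\int_{0}^{R}w_{r}^{q}A_{r}G_{r}\,\frac{dr}{r}\Big)^{1/q}.
$$
Raise this to the power $q$ and integrate in $z$. By \eqref{w2},
\eqref{fubini}, and \eqref{w1},
$$
\|J_{R}(Vg)\|_{L_{q}}^{q}\leq(q-1)^{q-1}(1+2q)^{q}
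\int_{\bR^{d+1}}g^{q}\Big(\int_{0}^{R}\phi(rV)\,\frac{dr}{r}\Big)\,dz.
$$
The inner integral is zero where $V=0$. Elsewhere it is at most $c$, by
the substitution $\tau=rV(z)$.
\end{proof}

\begin{remark}\label{sources}
In the language of harmonic analysis, $\psi(rV)\,dz\,dr/r$ is a Carleson
measure, and we have proved directly a dual form of Carleson's embedding
for it. The device of dividing by one plus the accumulated mass is
familiar from the Bellman function proof of that embedding by Nazarov,
Treil, and Volberg \cite{NTV99}. The use of an auxiliary function
subject to an integral condition like $c<\infty$ is in the spirit of
Chang, Wilson, and Wolff \cite{CWW85}.
\end{remark}

Since $|C_{r}|=|B_{1}|r^{d+2}$, condition \eqref{morrey} allows us to take
$V=|b|$, $s=d+1$, and $\beta=|B_{1}|^{-1/(d+1)}\bar b_{R}$ in the lemma.
Thus, for $g\geq0$,
\begin{equation}\label{drift}
\|J_{R}(|b|g)\|_{L_{q}}\leq N(d,q)\bar b_{R}\|g\|_{L_{q}}
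\quad\text{if}\quad 1<q'<d+1,\quad 0<R\leq\infty.
\end{equation}

Next we recall the classical facts about $L_{0}=\partial_{t}+\Delta$. Let
$$
\Gamma(t,x)=(4\pi t)^{-d/2}e^{-|x|^{2}/(4t)}I_{t>0}.
$$
We extend functions given on $\bR^{d}_{1}$ by zero and set
$$
PF(z)=\int_{\bR^{d}_{1}}\Gamma(\zeta)F(z+\zeta)\,d\zeta,
\qquad z\in\bR^{d}_{1}.
$$
If $p\in(1,\infty)$ and $F\in L_{p}(\bR^{d}_{1})$, then $u=PF$ is the only
solution in $W^{1,2}_{p}(\bR^{d}_{1})$ of the problem $L_{0}u=-F$,
$u(1,\cdot)=0$, and
\begin{equation}\label{heat}
\|\partial_{t}u,D^{2}u\|_{L_{p}(\bR^{d}_{1})}
\leq N(d,p)\|F\|_{L_{p}(\bR^{d}_{1})}
\end{equation}
(see Chapter IV of \cite{LSU68} or Chapters 4 and 5 of \cite{Kr08}).

The operator $DP$ has kernel $-D\Gamma$, which is integrable over
$\bR^{d}_{1}$. Furthermore, let $z=(t,x)$, $t>0$, and
$\rho=\max(\sqrt t,|x|)$. Then $z\in C_{r}$ if and only if $r>\rho$, and
therefore
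$$
|D\Gamma(z)|\leq N\rho^{-d-1}
=N'\int_{0}^{\infty}\frac{I_{C_{r}}(z)}{|C_{r}|}\,dr,
$$
where $N,N'$ depend only on $d$. These two observations give
\begin{equation}\label{DP}
\|DPF\|_{L_{q}(\bR^{d}_{1})}\leq N(d)\|F\|_{L_{q}(\bR^{d}_{1})},
\qquad |DPF|\leq N(d)J_{\infty}|F|.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main}]
In this proof all spaces are taken over $\bR^{d}_{1}$. We have
$1/q+1/(d+1)=1/p<1$. Hence $q'<d+1$ and, for $\bR^{d}$-valued $v\in L_{q}$,
\begin{equation}\label{holder}
\|b\cdot v\|_{L_{p}}\leq\|b\|_{L_{d+1}}\|v\|_{L_{q}}.
\end{equation}
In particular, $Tv:=DP(b\cdot v)$ is well defined. By \eqref{DP} and
\eqref{drift},
$$
\|Tv\|_{L_{q}}\leq N_{0}\bar b_{\infty}\|v\|_{L_{q}},
\qquad N_{0}=N_{0}(d,p).
$$
Choose $\hat b=1/(2N_{0})$. Then $\|T\|\leq1/2$, so the equation
\begin{equation}\label{fixed}
v=Tv-DPf
\end{equation}
has exactly one solution $v\in L_{q}$, and
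$\|v\|_{L_{q}}\leq2\|DPf\|_{L_{q}}\leq N(d)\|f\|_{L_{q}}$.

{\em Existence\/}. By \eqref{holder}, $b\cdot v-f\in L_{p}$. Let
$u=P(b\cdot v-f)$. Then $u(1,\cdot)=0$ and $L_{0}u=f-b\cdot v$, while
\eqref{fixed} says that $Du=v$. This yields \eqref{eq} and \eqref{est1}.
Estimate \eqref{est2} follows from \eqref{heat} and \eqref{holder}.

{\em Uniqueness\/}. Let $u$ satisfy \eqref{class} and $Lu=0$. Since
$\partial_{t}u\in L_{p}$ and $u(1,\cdot)=0$, we have $u\in L_{p}$. The
mollifications $u^{\varepsilon}$ of $u$ in $x$ therefore belong to
$W^{1,2}_{p}$, so that $u^{\varepsilon}=-P\big((L_{0}u)^{\varepsilon}\big)$.
Passing to the limit in $L_{p}$ we get $u=-PL_{0}u=P(b\cdot Du)$. Thus
$Du=T(Du)$, which forces $Du=0$ and then $u=0$.
\end{proof}

\section{Case when $\bar b_{R}$ is small only for small $R$}\label{local}

The next result contains Theorem 3.1 of \cite{Kr21}. There it is derived
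from estimates for diffusion processes, under the restrictions $q>q_{p}$
and $p\geq d_{0}+1$ with a certain $d_{0}\in(d/2,d)$.

\begin{theorem}\label{second}
Let $b\in L_{d+1}(\bR^{d+1})$, $p\in(1,d+1)$, and $q\in[q_{p},\infty)$.
There is $\hat b=\hat b(d,p,q)>0$ with the following property. If
$\bar b_{R_{0}}\leq\hat b$ for some $R_{0}>0$, then there is
$\lambda_{0}=\lambda_{0}(d,p,q,R_{0},\bar b_{\infty})>0$ such that, for all
$\lambda\geq\lambda_{0}$ and $f\in L_{p}\cap L_{q}$, exactly one function
$u$ satisfies $Lu-\lambda u=f$ in $\bR^{d+1}$ together with
\begin{equation}\label{class2}
\partial_{t}u,D^{2}u\in L_{p},\quad Du\in L_{q},\quad
u\in L_{p}\cap L_{q}.
\end{equation}
\end{theorem}

The role of $P$ is now played by
$$
P_{\lambda}F(z)=\int_{\bR^{d+1}}\Gamma_{\lambda}(\zeta)F(z+\zeta)\,d\zeta,
\qquad\Gamma_{\lambda}(t,x)=e^{-\lambda t}\Gamma(t,x),\quad\lambda>0.
$$
For $p\in(1,\infty)$ the operator $\lambda-L_{0}$ maps
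$W^{1,2}_{p}(\bR^{d+1})$ one-to-one onto $L_{p}$, and its inverse is
$P_{\lambda}$ (see Chapter 4 of \cite{Kr08}). The kernels
$\Gamma_{\lambda}$ and $D\Gamma_{\lambda}$ are integrable over $\bR^{d+1}$.

\begin{lemma}\label{resolvent}
Let $\mu=\sqrt\lambda$ and $F\in L_{p}$. Then almost everywhere
$$
\mu|P_{\lambda}F|+|DP_{\lambda}F|\leq
N(d)\int_{0}^{\infty}\mu e^{-\mu R/4}J_{R}|F|\,dR.
$$
\end{lemma}

\begin{proof}
For $z=(t,x)$ with $t>0$ put $\rho=\max(\sqrt t,|x|)$, $\xi=\mu\sqrt t$,
and $\eta=\rho/\sqrt t$. Then $|x|^{2}/t\geq\eta^{2}-1$ and
$\mu\rho=\xi\eta\leq\xi^{2}+\eta^{2}/4$. Therefore, with constants depending
only on $d$,
\begin{align*}
\mu\Gamma_{\lambda}(z)+|D\Gamma_{\lambda}(z)|
&\leq N\rho^{-d-1}\eta^{d+1}(\xi+\eta)e^{-\xi^{2}-\eta^{2}/4}
\leq N\rho^{-d-1}e^{-\mu\rho/2}\\
&\leq N\int_{\rho}^{2\rho}\frac{e^{-\mu r/4}}{|C_{r}|}\,dr
\leq N\int_{0}^{\infty}e^{-\mu r/4}\frac{I_{C_{r}}(z)}{|C_{r}|}\,dr.
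\end{align*}
It remains to write
$4e^{-\mu r/4}=\int_{r}^{\infty}\mu e^{-\mu R/4}\,dR$ and to change the order
of integration.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{second}]
Let $X=L_{q_{p}}\cap L_{q}$, equipped with the sum of the two norms. Since
$p<q_{p}\leq q$, we have $L_{p}\cap L_{q}\subset X$. If $v\in X$ is
$\bR^{d}$-valued, then $b\cdot v\in L_{p}$ by H\"older's inequality.
Estimate \eqref{drift} holds for both exponents $q_{p}$ and $q$. Hence, by
Lemma \ref{resolvent} and Minkowski's inequality,
\begin{equation}\label{Tlambda}
\begin{split}
\mu\|P_{\lambda}(b\cdot v)\|_{X}+\|DP_{\lambda}(b\cdot v)\|_{X}
&\leq N\|v\|_{X}\int_{0}^{\infty}\mu e^{-\mu R/4}\bar b_{R}\,dR\\
&\leq N_{0}\big(\bar b_{R_{0}}+\bar b_{\infty}e^{-\mu R_{0}/4}\big)\|v\|_{X},
\end{split}
\end{equation}
where $N_{0}=N_{0}(d,p,q)$. Take $\hat b=1/(4N_{0})$, and take
$\lambda_{0}$ so large that $\bar b_{\infty}e^{-\mu R_{0}/4}\leq\hat b$ for
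$\lambda\geq\lambda_{0}$. Then the operator
$T_{\lambda}v=DP_{\lambda}(b\cdot v)$ has norm at most $1/2$ in $X$.

Since $DP_{\lambda}f\in X$, there is $v\in X$ with
$v=T_{\lambda}v-DP_{\lambda}f$. The function $u=P_{\lambda}(b\cdot v-f)$
belongs to $W^{1,2}_{p}(\bR^{d+1})$ and has $Du=v$, so that
$Lu-\lambda u=f$. By \eqref{Tlambda} and the inclusion
$P_{\lambda}f\in L_{q}$, it also belongs to $L_{q}$. This proves existence.

If $u$ satisfies \eqref{class2} and $Lu-\lambda u=0$, then
$u\in W^{1,2}_{p}(\bR^{d+1})$ and $Du\in L_{p}\cap L_{q}\subset X$.
Consequently $u=P_{\lambda}(b\cdot Du)$ and $Du=T_{\lambda}(Du)$. This
gives $Du=0$ and $u=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad86} D.R. Adams,
{\em Weighted nonlinear potential theory\/},
Trans. Amer. Math. Soc., Vol. 297 (1986), No. 1, 73--94.

\bibitem{CWW85} S.-Y.A. Chang, J.M. Wilson, and T.H. Wolff,
{\em Some weighted norm inequalities concerning the Schr\"odinger
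operators\/}, Comment. Math. Helv., Vol. 60 (1985), No. 2, 217--246.

\bibitem{CF90} F. Chiarenza and M. Frasca,
{\em A remark on a paper by C. Fefferman\/},
Proc. Amer. Math. Soc., Vol. 108 (1990), No. 2, 407--409.

\bibitem{Fe83} C. Fefferman, {\em The uncertainty principle\/},
Bull. Amer. Math. Soc. (N.S.), Vol. 9 (1983), No. 2, 129--206.

\bibitem{Ki25} D. Kinzebulatov,
{\em Parabolic equations and SDEs with time-inhomogeneous Morrey drift\/},
NoDEA Nonlinear Differential Equations Appl., Vol. 32 (2025), No. 6,
Paper No. 117.

\bibitem{Kr08} N.V. Krylov,
``Lectures on elliptic and parabolic equations in Sobolev spaces'',
Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Kr21} N.V. Krylov,
{\em On the heat equation with drift in $L_{d+1}$\/}, arXiv:2101.00119.

\bibitem{Kr22} N.V. Krylov,
{\em On parabolic Adams's, the Chiarenza-Frasca theorems, and some other
results related to parabolic Morrey spaces\/},
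Mathematics in Engineering, Vol. 5, No. 2, 1--20; arXiv:2110.09555.

\bibitem{Kr24} N.V. Krylov,
{\em Two results related to elliptic and parabolic equations. Case of
Morrey spaces\/}, arXiv:2412.17148.

\bibitem{Kr26a} N.V. Krylov,
{\em On the parabolic Adams theorem and its applications to diffusion
processes\/}, arXiv:2602.08130.

\bibitem{Kr26b} N.V. Krylov,
{\em On the heat equation with singular drift\/}, arXiv:2604.11960.

\bibitem{LSU68} O.A. Ladyzhenskaya, V.A. Solonnikov, and N.N. Ural'tseva,
``Linear and quasi-linear equations of parabolic type'',
Amer. Math. Soc., Providence, RI, 1968.

\bibitem{NTV99} F. Nazarov, S. Treil, and A. Volberg,
{\em The Bellman functions and two-weight inequalities for Haar
multipliers\/}, J. Amer. Math. Soc., Vol. 12 (1999), No. 4, 909--928.

\end{thebibliography}

\end{document}
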